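\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pD}{\underline{\Delta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\md}{mod}

\title[Highest weight categories and shortest paths]{Highest weight categories, stability conditions and shortest paths}
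\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16G10 (primary), 16G20, 68Q17 (secondary)}
\keywords{Highest-weight category, stability function, Harder--Narasimhan polytope}

\begin{document}

\begin{abstract}
Cipriani and Woolf gave a numerical criterion and a stability criterion for a category to be highest weight with respect to a given ordering of its $n$ simple objects. We give criteria which involve no ordering, no standard objects and no ground field. In finite global dimension, the highest-weight orderings correspond to the paths of $n$ edges across the Harder--Narasimhan polytope of a projective generator. In general, highest-weight structures correspond to the components of an intrinsically defined open set of stability functions. We answer two questions of Cipriani and Woolf on properly stratified categories. Finally, we show that recognising quasi-hereditary algebras is NP-complete, already in global dimension three.
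\end{abstract}

\maketitle

\section{Introduction}

Highest-weight categories were introduced by Cline, Parshall and Scott \cite{CPS} as a common framework for examples from Lie theory, geometry and finite-dimensional algebras. The definition has two ingredients, an abelian category and an ordering of its simple objects. The ordering determines the standard objects, and these are required to filter the projectives. An algebra is quasi-hereditary when some ordering makes its module category highest weight. Dlab and Ringel \cite{DR} proved that every ordering does so exactly when the algebra is hereditary, and that some ordering does so when the global dimension is at most $2$.

There are characterisations by recollements and exceptional sequences, due to Krause \cite{Kr} and to Bodzenta and Bondal \cite{BB}. Adachi, Chan, Kimura and Tsukamoto \cite{ACKT} recognise characteristic tilting modules without being given an ordering, and Tsukamoto \cite{Ts} has extended this to standardly stratified algebras. Green and Schroll \cite{GS} have a simple algorithm deciding whether a monomial algebra is quasi-hereditary.

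Our starting point is the main theorem of Cipriani and Woolf \cite[Thm 4.1]{CW}. It concerns modules over a finite-dimensional algebra over an algebraically closed field, with a fixed ordering $S_1,\ldots,S_n$ of the simple objects. Write $P_i$, $\Delta_i$ and $\nabla_i$ for the projective, standard and costandard objects. The theorem says that each of the following is equivalent to being highest weight:
\begin{itemize}
\item $[\Delta_i:S_i]=1$ and $[P_i]=\sum_j[\nabla_j:S_i][\Delta_j]$ for all $i$;
\item for some stability function the $\Delta_i$ are stable, their phases increase with $i$, and each Harder--Narasimhan factor of $P_i$ is a sum of copies of some $\Delta_j$ with $j\geq i$.
\end{itemize}
Both conditions take the ordering and its standard objects as input. We show that it is enough to \emph{count} Harder--Narasimhan factors. The ordering and the standard objects are then part of the output.

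After preliminaries in \S\ref{sec:hwc} and \S\ref{sec:stab}, we prove the main result, Theorem \ref{thm:main}, in \S\ref{sec:main}. We state it here in two parts. Let $\A$ be any length abelian category with enough projectives and $n$ simple objects. Put $P=\bigoplus_iP_i$, and let $\Pol(P)$ be the convex hull in $K(\A)\otimes\R$ of the classes of the subobjects of $P$. Let $C$ be the Cartan matrix. The condition $\det C=\pm1$ below is automatic in finite global dimension.

\begin{thm1}
Every edge path from $0$ to $[P]$ in $\Pol(P)$ has at least $n$ edges. The category $\A$ is highest weight if and only if $\det C=\pm1$ and some such path has exactly $n$ edges. In that case these paths are in bijection with the total orders for which $\A$ is highest weight.
\end{thm1}

The point of the proof is that an edge can complete at most one summand $P_i$, and that when it does so the corresponding subquotient of $P$ is built from a single object with top $S_i$.

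\begin{thm2}
For every stability function, $P$ has at least $n$ non-isomorphic stable factors. Let $U$ be the set of stability functions for which it has exactly $n$, and its Harder--Narasimhan factors are polystable. Then $\A$ is highest weight if and only if $U\neq\emptyset$. Moreover $U$ is open, its components are contractible, and they are in bijection with the highest-weight structures on $\A$.
\end{thm2}

A stability function of the kind required in \cite{CW} lies in $U$, up to a small rotation. So Theorem 2 draws the same conclusion from a weaker hypothesis, and it also describes all the stability functions which can be used. The nearest precedent we know for a counting criterion is the theorem of K\"onig and Xi \cite{KX} that a cellular algebra is quasi-hereditary exactly when the length of a cell chain equals the number of simple modules.

In \S\ref{sec:ps} we answer the two questions left open in \cite[\S5]{CW}. We give a numerical criterion for a length category to be properly stratified, and we prove the stability criterion for partial orders. Both results allow infinitely many simple objects.

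A fixed ordering can be tested by linear algebra, whereas Theorems 1 and 2 involve a search. In \S\ref{sec:np} we show that, unless $\mathrm{P}=\mathrm{NP}$, no criterion can replace this search by a polynomial-time test.

\begin{thm3}
Deciding whether a finite-dimensional bound quiver algebra is quasi-hereditary is NP-complete, even for quadratic algebras of global dimension at most $3$.
\end{thm3}

By the theorem of Dlab and Ringel the bound $3$ is sharp. We end with examples in \S\ref{sec:ex}. One of them shows that the highest-weight orderings need not be connected by adjacent transpositions, contrary to \cite[Thm 1.1]{Go}.

\section{Highest-weight categories}
\label{sec:hwc}

Throughout, $\A$ is an essentially small length abelian category with enough projectives. It need not be linear over a field or have enough injectives. Let $S_i$, for $i\in\Lambda$, represent the simple objects, and let $P_i$ be a projective cover of $S_i$. Then $\rad P_i$ is the unique maximal subobject of $P_i$, and $\Hom(P_i,M)\neq0$ exactly when the multiplicity $[M:S_i]$ is non-zero. We write $\ell$ for length and $\Filt$ for extension closure.

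When $\Lambda$ is finite we put $n=|\Lambda|$, $P=\bigoplus_iP_i$ and $C=([P_i:S_j])$. If also the global dimension is finite then the $[P_i]$ span $K(\A)$, so $\det C=\pm1$.

Let $\leq$ be a partial order on $\Lambda$. Put $\A_{\leq i}=\Filt(S_j\mid j\leq i)$, and let $M_{\leq i}$ be the largest quotient of $M$ in $\A_{\leq i}$. Define $\A_{<i}$ and $M_{<i}$ in the same way. The \emph{standard object} $\Delta_i=(P_i)_{\leq i}$ is a projective cover of $S_i$ in $\A_{\leq i}$. The \emph{proper standard object} $\pD_i$ is the largest quotient of $P_i$ whose radical lies in $\A_{<i}$. Equivalently, it is the largest quotient of $\Delta_i$ in which $S_i$ occurs once.

\begin{definition}
The category $\A$ is \emph{properly stratified} for $\leq$ if $P_i\in\Filt(\pD_j\mid j\geq i)$ for all $i$. It is \emph{highest weight} for $\leq$ if moreover $\Delta_i=\pD_i$ for all $i$. The family $(\Delta_i)_{i\in\Lambda}$, up to isomorphism, is then a \emph{highest-weight structure}. When no order is named, we mean that some order has the stated property.
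\end{definition}

The equality $\Delta_i=\pD_i$ holds exactly when $\End(\Delta_i)$ is a division ring, so this is the usual notion of highest weight. We use `properly stratified' as in \cite{CW}, and do not ask for a filtration by standard objects as well. For algebras, highest-weight structures are the quasi-hereditary structures of \cite{FKR}.

The next two lemmas are familiar for finite-dimensional algebras. We include proofs valid in our setting.

\begin{lemma}
\label{lem:recognise}
Suppose that, for each $i$, the object $B_i$ is a non-zero quotient of $P_i$ with $\rad B_i\in\A_{<i}$, and that $P_i\in\Filt(B_j\mid j\geq i)$. Then $B_i\cong\pD_i$ for all $i$, so $\A$ is properly stratified for $\leq$.
\end{lemma}

\begin{proof}
The uppermost factor in the filtration of $P_i$ has top $S_i$. So there is an exact sequence
\begin{equation}
\label{eq:K}
0\to K_i\to P_i\to B_i\to0,\qquad K_i\in\Filt(B_j\mid j\geq i).
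\end{equation}
For $j\geq i$ we have $\Hom(B_j,\A_{<i})=0$. The image of $K_i$ in $\pD_i$ lies in $\rad\pD_i\in\A_{<i}$, so it is zero. Thus $\pD_i$ is a quotient of $B_i$. By definition $B_i$ is also a quotient of $\pD_i$.
\end{proof}

For a total order $\preceq$, the kernels of the maps $M\to M_{\preceq j}$ form a finite filtration of $M$, which we call the \emph{layer filtration}. Its factors are the \emph{layers}
\[
L_j(M)=\ker(M_{\preceq j}\to M_{\prec j}).
\]

\begin{lemma}
\label{lem:sort}
Let $\A$ be properly stratified for $\leq$, and let $\preceq$ be a total order refining $\leq$.
\begin{enumerate}
\item If $M$ is projective then $L_j(M)\in\Filt(\pD_j)$. Also $L_j(P_i)=0$ unless $j\geq i$.
\item $\A$ is properly stratified for $\preceq$, with the same standard and proper standard objects.
\item If $\Lambda$ is finite then $\det C=\prod_i[\Delta_i:S_i]$. Hence $\A$ is highest weight for $\leq$ if and only if $\det C=\pm1$.
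\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $\Ext^1(\pD_i,\pD_l)$ is a quotient of $\Hom(K_i,\pD_l)$, which vanishes unless $i\leq l$. By exchanging adjacent factors we can therefore sort any filtration of $M$ by proper standard objects, so that the indices weakly $\preceq$-decrease from the bottom to the top.

In a sorted filtration, the factors of index $\succ j$ make up a subobject with no non-zero map to $\A_{\preceq j}$, and the quotient lies in $\A_{\preceq j}$. This quotient is thus $M_{\preceq j}$. The same argument identifies $M_{\prec j}$. So the factors of index $j$ make up $L_j(M)$, which proves (1).

Lemma \ref{lem:recognise} shows that the proper standard objects for $\preceq$ are the $\pD_i$. By (1), $(P_i)_{\preceq i}=L_i(P_i)$ lies in $\A_{\leq i}$, so it equals $\Delta_i$. This proves (2).

Finally, $C$ is the product of the matrix of multiplicities of the $\pD_j$ in the $P_i$ and the matrix $([\pD_j:S_l])$. The first is triangular with diagonal entries $[\Delta_i:S_i]$, and the second is unitriangular.
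\end{proof}

\section{Stability functions and polytopes}
\label{sec:stab}

A \emph{stability function} is a homomorphism $Z=-d+\sqrt{-1}\,r\colon K(\A)\to\mathbb{C}$, where $d$ and $r$ are real-valued and $r(S_i)>0$ for all $i$. We use the \emph{slope} $\mu=d/r$, which is an increasing function of the phase. Phase $1$ is also allowed in \cite{Br,CW}, but for finite $\Lambda$ a small rotation removes it. In that case the stability functions form the space $\R^n\times\R^n_{>0}$.

A non-zero object is \emph{semistable} if no non-zero subobject has larger slope, and \emph{stable} if all non-zero proper subobjects have smaller slope. It is \emph{polystable} if it is a direct sum of stable objects of one slope. We use the following standard facts \cite{Br,Ru}.

The semistable objects of slope $t$, together with $0$, form a \emph{wide} subcategory $\mathcal{P}(t)$, that is, one closed under kernels, cokernels and extensions. Its simple objects are the stable objects of slope $t$, and $\Hom(\mathcal{P}(t),\mathcal{P}(t'))=0$ for $t>t'$. Each object has a unique \emph{Harder--Narasimhan} (HN) filtration, with semistable factors whose slopes strictly decrease from the bottom to the top. HN filtrations respect direct sums. The \emph{stable factors} of an object are the composition factors of its HN factors in the categories $\mathcal{P}(t)$.

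The first lemma isolates an argument from \cite{CW}.

\begin{lemma}
\label{lem:steep}
Let $\A$ be properly stratified for a total order $\preceq$, and suppose that
\begin{equation}
\label{eq:steep}
\mu(S_i)<\mu(\pD_j)\quad\text{whenever } i\prec j.
\end{equation}
Then the $\pD_j$ are stable of strictly increasing slope, and the HN filtration of each projective is its layer filtration. If $\Lambda$ is finite, then for every $r$ there is a $d$ satisfying \eqref{eq:steep}.
\end{lemma}

\begin{proof}
Every non-zero object of $\A_{\prec j}$ has slope less than $\mu(\pD_j)$. This applies to the non-zero proper subobjects of $\pD_j$, and to $\pD_i$ for $i\prec j$. The claim about HN filtrations now follows from Lemma \ref{lem:sort}(1). For the last statement, choose the $d(S_j)$ in increasing order of $j$, each sufficiently large.
\end{proof}

The next lemma gives both of our lower bounds. Note that a wide subcategory $\W$ is a length abelian category, closed under images and direct summands in $\A$. If $B$ is simple in $\W$ then $\Filt(B)$ is a Serre subcategory of $\W$, so it too is closed under summands.

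\begin{lemma}
\label{lem:key}
Let $\W$ be wide, and let $M\subsetneq P_i$ satisfy $\Hom(M,\W)=0$ and $P_i/M\in\W$. Then, up to isomorphism, exactly one simple object $B$ of $\W$ has $[B:S_i]\neq0$. It is a quotient of $P_i/M$, and $[B:S_i]=1$.
\end{lemma}

\begin{proof}
Put $E=P_i/M$. A simple quotient of $E$ in $\W$ has top $S_i$, which gives existence.

Let $B$ be simple in $\W$ with $[B:S_i]\neq0$. Any non-zero map $P_i\to B$ factors through $E$, so its image lies in $\W$ and is all of $B$. Hence $B$ is a quotient of $E$ and $\Hom(P_i,\rad B)=0$. The latter gives $[B:S_i]=1$.

Two non-isomorphic such quotients would have as kernels two distinct maximal subobjects of $E$ in $\W$. Their sum would be $E$, although both lie in $\rad E$.
\end{proof}

\subsection*{Harder--Narasimhan polytopes}
Let $\Lambda$ be finite. The polytope
\[
\Pol(P)=\mathrm{conv}\{[N]\mid N\subseteq P\}
\]
has $0$ and $[P]$ among its vertices. We call $Z$ \emph{generic} if non-zero subquotients of $P$ of equal slope have proportional classes. The subquotients have only finitely many classes, so the generic $Z$ form a dense open set.

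These polytopes and the description of their faces are due to Baumann, Kamnitzer and Tingley \cite[\S3]{BKT}; see also \cite{Fei}. We prove what we need.

\begin{lemma}
\label{lem:polytope}
\begin{enumerate}
\item Each vertex $v$ is the class of a unique subobject $N_v\subseteq P$, and $\Hom(N_v,P/N_v)=0$.
\item The ends of an edge can be named $v,w$ so that $N_v\subset N_w$. There is then a wide subcategory $\W$ containing $N_w/N_v$ such that $\Hom(N_v,\W)=0$ and the composition factors of $N_w/N_v$ in $\W$ have proportional classes.
\item If $Z$ is generic, the classes of the terms of the HN filtration of $P$ are the successive vertices of an edge path.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the face on which a linear form $\theta$ is maximal. Since $[N+N']+[N\cap N']=[N]+[N']$, the subobjects maximising $\theta$ are closed under sums and intersections. Let $N^-$ be the smallest and $N^+$ the largest. Then $\theta>0$ on non-zero quotients of $N^-$, and $\theta\leq0$ on subobjects of $P/N^-$. So $\Hom(N^-,P/N^-)=0$. If the face is a vertex then $N^-=N^+$, which proves (1).

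If the face is an edge, then length attains its minimum and maximum on it at the distinct points $[N^-]$ and $[N^+]$. These are therefore its ends. Let $\W$ consist of the objects $X$ with $\theta(X)=0$ and $\theta(X')\leq0$ for all $X'\subseteq X$. This subcategory is wide \cite{Ki}, it contains $N^+/N^-$, and $\Hom(N^-,\W)=0$. A composition series of $N^+/N^-$ in $\W$ lifts to a chain of subobjects maximising $\theta$. The classes of its factors are thus parallel to the edge, which proves (2).

For (3), let $0=F_0\subset\cdots\subset F_m=P$ be the HN filtration, with slopes $t_1>\cdots>t_m$. Fix $s$ and put $\theta=d-t_sr$. A subobject $N\subseteq P$ induces subobjects $G_u\subseteq F_u/F_{u-1}$ with $\theta(N)=\sum_u\theta(G_u)$. For $u<s$ the term $\theta(G_u)$ is maximal only when $G_u=F_u/F_{u-1}$. For $u>s$ it is maximal only when $G_u=0$. For $u=s$ its maximum is $0$. So $N$ maximises $\theta$ exactly when $F_{s-1}\subseteq N\subseteq F_s$ and $\theta(N/F_{s-1})=0$. By genericity the face is the segment from $[F_{s-1}]$ to $[F_s]$.
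\end{proof}

\section{Order-free characterisations of highest-weight categories}
\label{sec:main}

In this section $\Lambda$ is finite.

\begin{theorem}
\label{thm:main}
Let $\A$ be a length abelian category with enough projectives and $n$ simple objects. The following are equivalent:
\begin{enumerate}[(i)]
\item $\A$ is highest weight;
\item $\det C=\pm1$, and $0$ is joined to $[P]$ by a path of at most $n$ edges of $\Pol(P)$;
\item $\det C=\pm1$, and $P$ has at most $n$ HN factors for some generic stability function;
\item for some stability function, the HN factors of $P$ are polystable and $P$ has at most $n$ stable factors up to isomorphism.
\end{enumerate}
When these hold, each of the three counts is exactly $n$, and the paths in (ii) are in bijection with the total orders for which $\A$ is highest weight. The stability functions in (iv) form an open set $U$ with contractible components. Taking the stable factors of $P$ gives a bijection from these components to the highest-weight structures on $\A$.
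\end{theorem}

We first treat paths, with no assumption on the determinant.

\begin{proposition}
\label{prop:paths}
Every edge path from $0$ to $[P]$ has at least $n$ edges. Taking the layer filtration of $P$ gives a bijection from the total orders for which $\A$ is properly stratified to the paths with exactly $n$ edges. Each such path comes from the HN filtration for a generic stability function.
\end{proposition}

\begin{proof}
Let $v$ be a vertex. Since $\Hom(N_v,P/N_v)=0$, every endomorphism of $P$ preserves $N_v$, and so $N_v=\bigoplus_i(N_v\cap P_i)$. Put
\[
\sigma(v)=\{i\mid P_i\subseteq N_v\}=\{i\mid [P/N_v:S_i]=0\}.
\]
The two sets agree: if $P_i\subseteq N_v$ then $P_i$ is a summand of $N_v$, so $\Hom(P_i,P/N_v)=0$, and the converse is clear.

Take an edge, with $v$, $w$ and $\W$ as in Lemma \ref{lem:polytope}(2). Then $\sigma(v)\subseteq\sigma(w)$. Suppose that $i\in\sigma(w)\setminus\sigma(v)$. The object $M=N_v\cap P_i$ is a summand of $N_v$, and $P_i/M$ is a non-zero summand of $N_w/N_v$. By Lemma \ref{lem:key} there is a unique simple object $B_i$ of $\W$ in which $S_i$ occurs, and it is a composition factor of $N_w/N_v$ in $\W$. All these composition factors have proportional classes, so $S_i$ occurs in each of them. Hence
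\begin{equation}
\label{eq:edge}
N_w/N_v\in\Filt(B_i),\qquad B_i/\rad B_i\cong S_i,\qquad [B_i:S_i]=1.
\end{equation}
Thus $S_i$ is the only simple quotient of $N_w/N_v$, and $i$ is determined by the edge. So $\sigma$ changes by at most one element along an edge. As $\sigma(0)=\emptyset$ and $\sigma([P])=\Lambda$, the lower bound follows.

Suppose $\A$ is properly stratified for the order $1<\cdots<n$. The condition \eqref{eq:steep} is open and can be satisfied, so it holds for some generic $Z$. The $n$ layers of $P$ are non-zero. By Lemmas \ref{lem:steep} and \ref{lem:polytope}(3) the layer filtration is the HN filtration and gives a path with $n$ edges. Along this path $\sigma$ takes the values $\emptyset,\{n\},\{n-1,n\},\ldots$, so the path determines the order.

Conversely, take any path with $n$ edges. Each step must add one element to $\sigma$. After numbering $\Lambda$ suitably, the vertices therefore give a chain
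\[
0=F_{n+1}\subset F_n\subset\cdots\subset F_1=P,\qquad\sigma([F_j])=\{j,\ldots,n\},
\]
with $F_j/F_{j+1}\in\Filt(B_j)$ as in \eqref{eq:edge}. The object $B_j$ is a subquotient of $P/F_{j+1}\in\A_{\leq j}$, so $\rad B_j\in\A_{<j}$.

Now $P_i\subseteq F_i$, and $(P_i\cap F_j)/(P_i\cap F_{j+1})$ is a summand of $F_j/F_{j+1}$, so it lies in $\Filt(B_j)$. Thus $P_i\in\Filt(B_j\mid j\geq i)$. By Lemma \ref{lem:recognise}, $\A$ is properly stratified with $\pD_j\cong B_j$. The chain refines to a sorted filtration as in the proof of Lemma \ref{lem:sort}, so it is the layer filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\implies$(iii): By Lemma \ref{lem:sort} we may take the order to be total, and $\det C=1$. Now apply Proposition \ref{prop:paths}.

(iii)$\implies$(ii): This is Lemma \ref{lem:polytope}(3).

(ii)$\implies$(i): Since $\det C=\pm1$, Lemma \ref{lem:sort}(3) shows that $\A$ is highest weight for every order for which it is properly stratified. Proposition \ref{prop:paths} then gives (i), the bijection with paths, and the exact counts in (ii) and (iii).

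(iv)$\implies$(i): First let $Z$ be arbitrary. Let $P_i/M_i$ be the uppermost HN factor of $P_i$, and let $t_i$ be its slope. Lemma \ref{lem:key} applies with $\W=\mathcal{P}(t_i)$, and gives a stable quotient $B_i$ of $P_i/M_i$ of slope $t_i$. The $B_i$ have different tops, so $P$ has at least $n$ stable factors.

Now let $Z\in U$. Then the $B_i$ are all the stable factors of $P$. The object $P_i/M_i$ is indecomposable and is a summand of a polystable object, so it equals $B_i$. Define a partial order by setting $i<j$ when $t_i<t_j$. Then $M_i\in\Filt(B_j\mid j>i)$.

If $[B_j:S_i]\neq0$ then $\Hom(P_i,B_j)\neq0$, so $t_i\leq t_j$. If moreover $t_i=t_j$, then Lemma \ref{lem:key} gives $B_j\cong B_i$, so $i=j$. Since $[B_j:S_j]=1$, it follows that $\rad B_j\in\A_{<j}$. By Lemma \ref{lem:recognise}, $\A$ is properly stratified with $\pD_i\cong B_i$. Finally $\Hom(M_i,\A_{\leq i})=0$, so $\Delta_i\cong B_i$ as well.

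(i)$\implies$(iv): Let $\Delta=(\Delta_i)$ be a highest-weight structure. Its classes form a basis of $K(\A)$. Write $i\lhd j$ if $i\neq j$ and $[\Delta_j]$ occurs in $[P_i]$, and put
\[
U_\Delta=\{Z\mid\text{all $\Delta_i$ are stable, and }\mu(\Delta_i)<\mu(\Delta_j)\text{ whenever } i\lhd j\}.
\]
This set is non-empty by Lemmas \ref{lem:sort} and \ref{lem:steep}.

Let $Z\in U_\Delta$. The kernel $K_i$ of $P_i\to\Delta_i$ is filtered by the $\Delta_j$ with $i\lhd j$, which are stable of slope greater than $\mu(\Delta_i)$. If $\mu(\Delta_i)\geq\mu(\Delta_l)$ then $\Hom(K_i,\Delta_l)=0$, and hence $\Ext^1(\Delta_i,\Delta_l)=0$. A standard filtration of $P$ can therefore be sorted by slope, and the factors of any one slope then form a direct sum. The result is the HN filtration. So $Z\in U$, and the stable factors of $P$ are the $\Delta_i$.

It remains to describe $U$. The last two steps show that it is the disjoint union of the sets $U_\Delta$. Each $U_\Delta$ is defined by finitely many inequalities of the form $d(X)r(Y)<d(Y)r(X)$. So it is open, and the fibres of its projection $(d,r)\mapsto r$ to $\R^n_{>0}$ are convex. By Lemma \ref{lem:steep} every fibre is non-empty. By openness the projection has local sections with constant $d$, and a partition of unity combines them into a global section. Linear homotopy in the fibres retracts $U_\Delta$ onto this section. Hence the $U_\Delta$ are contractible, and they are the components of $U$.
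\end{proof}

\begin{remark}
The determinant condition cannot be dropped from (ii) or (iii), nor polystability from (iv), as $k[x]/(x^2)$ shows. Genericity is needed in (iii), because $P$ is semistable whenever all the simple objects have the same slope. The filtrations in Proposition \ref{prop:paths} are examples of the brick chain filtrations surveyed by Ringel \cite{Ri}.
\end{remark}

\section{Properly stratified categories}
\label{sec:ps}

Proposition \ref{prop:paths} characterises properly stratified categories without reference to an order. We now fix the order and allow $\Lambda$ to be infinite.

The first question in \cite[\S5]{CW} asks for a numerical criterion. Costandard objects need not exist in $\A$, so we use instead the numbers
\[
m_{ij}=[(P_i)_{\leq j}:S_j].
\]
For fixed $i$, only finitely many are non-zero, and $m_{ij}=0$ unless $j\geq i$.

\begin{theorem}
\label{thm:numerical}
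Let $\leq$ be a total order on $\Lambda$. For every $i$,
\[
\ell(P_i)\leq\sum_jm_{ij}\,\ell(\pD_j)\leq\sum_jm_{ij}\,\ell(\Delta_j).
\]
The category $\A$ is properly stratified for $\leq$ if and only if the first inequality is an equality for all $i$. It is highest weight for $\leq$ if and only if both are.
\end{theorem}

\begin{proof}
Suppose $L\in\A_{\leq j}$ has no non-zero quotient in $\A_{<j}$. We claim that $L$ has a filtration with $[L:S_j]$ factors, each a quotient of $\pD_j$. If $[L:S_j]=0$ then $L=0$. Otherwise choose $N\subseteq L$ minimal with $[N:S_j]\neq0$. By minimality any non-zero map $P_j\to N$ is onto, and $\rad N\in\A_{<j}$. So $N$ is a quotient of $\pD_j$ with $[N:S_j]=1$. The claim follows by induction, applied to $L/N$.

The claim applies to each layer $L_j(P_i)$, in which $S_j$ occurs $m_{ij}$ times. This gives the first inequality. If equality holds then none of the quotients is proper, so $P_i\in\Filt(\pD_j\mid j\geq i)$. Conversely, if $\A$ is properly stratified then $L_j(P_i)$ is filtered by $m_{ij}$ copies of $\pD_j$, by Lemma \ref{lem:sort}(1), and equality holds.

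The second inequality is clear. Since $m_{ii}\geq1$, it is an equality for all $i$ exactly when $\Delta_i=\pD_i$ for all $i$.
\end{proof}

In the setting of \cite[Thm 4.1]{CW} we have $m_{ij}=\dim\Hom(P_i,\nabla_j)=[\nabla_j:S_i]$. So the hypothesis $[\Delta_i:S_i]=1$ in that criterion is redundant, and it suffices to compare lengths. For finite-dimensional algebras, counts of this kind belong to the classical theory of heredity ideals and stratified algebras \cite{DR,ADL}. In particular we claim no novelty for the next corollary, which we record for use in \S\ref{sec:np}.

We use right modules and compose paths from left to right.

\begin{corollary}
\label{cor:dim}
Let $A=kQ/I$ with $I$ admissible, and order the vertices totally. Put $A_j=A/\langle e_l\mid l>j\rangle$. Then
\begin{equation}
\label{eq:dim}
\dim A\leq\sum_j\dim(A_je_j)\dim(e_jA_j).
\end{equation}
Equality holds if and only if $\md A$ is highest weight for this order. In that case each multiplication map $A_je_j\otimes_ke_jA_j\to A_j$ is injective.
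\end{corollary}

\begin{proof}
Here $\Delta_j=e_jA_j$ and $m_{ij}=\dim e_iA_je_j$, so we can sum Theorem \ref{thm:numerical} over $i$. The last claim holds because $\dim A=\sum_j\dim A_je_jA_j$.
\end{proof}

The second question \cite[Rem.\ 5.3]{CW} is whether the stability criterion extends to partial orders if the proper standard objects are only required to be semistable. It does, and they can be taken to be stable. The index sets below include all finite posets, and also infinite ones such as $\mathbb{Z}$, which occur in the essentially finite categories of Brundan and Stroppel \cite{BS}.

\begin{theorem}
\label{thm:poset}
Let $(\Lambda,\leq)$ be a countable poset in which every interval is finite. Then $\A$ is properly stratified for $\leq$ if and only if there is a stability function such that
\begin{enumerate}
\item the $\pD_i$ are stable, with $\mu(\pD_i)<\mu(\pD_j)$ for $i<j$, and
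\item each HN factor of each $P_i$ lies in $\Filt(\pD_j)$ for some $j\geq i$.
\end{enumerate}
It is highest weight for $\leq$ if and only if the same holds with standard objects in place of proper standard objects, and direct sums in place of self-extensions.
\end{theorem}

\begin{proof}
Condition (2) alone implies that $\A$ is properly stratified. For the converse, we first find numbers $r_j>0$ as follows. Choose an injection $\nu\colon\Lambda\to\{1,2,\ldots\}$ and put $\epsilon_j=2^{-\nu(j)}$. We require
\begin{equation}
\label{eq:mass}
r_i\leq\epsilon_jr_j/\ell(\pD_j)\quad\text{whenever } i<j.
\end{equation}

Call $X\subseteq\Lambda$ convex if it contains the interval between any two of its elements. By hypothesis $\Lambda$ is the union of an increasing sequence of finite convex sets. If $X\subsetneq Y$ are finite and convex, then some maximal or minimal element of $Y$ lies outside $X$, and deleting it leaves a convex set. So $\Lambda$ has an enumeration whose initial segments are all convex. In this enumeration no element is both above an earlier element and below another. We obtain \eqref{eq:mass} recursively, taking $r_j$ large if no earlier element is above $j$, and small otherwise.

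Choose a total order $\preceq$ refining $\leq$, and put $s_j=\sum_{i\preceq j}\epsilon_i\in(0,1]$. Define $Z$ by $r(S_j)=r_j$ and $\mu(S_j)=s_j$. By \eqref{eq:mass},
\[
s_j-\mu(\pD_j)=\frac{\sum_{i<j}[\pD_j:S_i]\,r_i\,(s_j-s_i)}{r(\pD_j)}\leq\sum_{i<j}[\pD_j:S_i]\,\frac{r_i}{r_j}<\epsilon_j.
\]
For $i\prec j$ this gives $\mu(S_i)\leq s_j-\epsilon_j<\mu(\pD_j)$. Lemmas \ref{lem:sort} and \ref{lem:steep} now yield (1) and (2).

The last statement follows from the first. Indeed $\Ext^1(\Delta_j,\Delta_j)=0$, because $\Delta_j$ is projective in $\A_{\leq j}$. Also, if $\Delta_j$ is stable then $\End(\Delta_j)$ is a division ring, so $\Delta_j=\pD_j$.
\end{proof}

\section{The complexity of finding an ordering}
\label{sec:np}

For statements about running time, $k$ is $\mathbb{Q}$ or a fixed finite field. The input is an algebra $A=kQ/I$, with $I$ admissible and $n$ vertices, given by its multiplication table on a basis of paths. By Corollary \ref{cor:dim}, extending the field does not affect whether $\md A$ is highest weight. The exponential time hypothesis \cite{IPZ} implies that 3-SAT in $v$ variables cannot be solved in time $2^{o(v)}$.

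\begin{theorem}
\label{thm:np}
Deciding whether $\md A$ is highest weight is NP-complete. It remains so for quadratic algebras with global dimension at most $3$ and $\rad^7A=0$. It can be decided in time $2^n$ times a polynomial in the input size. Under the exponential time hypothesis, $2^n$ cannot be replaced by $2^{o(n)}$.
\end{theorem}

The construction works over any field. Let $\Phi$ be a \emph{monotone} formula: a conjunction of clauses, each of which is \emph{positive}, meaning a disjunction of variables $x$, or \emph{negative}, meaning a disjunction of negated variables $\bar x$. We regard a clause as a non-empty set of literals, and assume that both kinds of clause occur.

Let $Q$ have vertices $a,b,c$, together with vertices $x$ and $\bar x$ for each variable. Its arrows are
\begin{gather*}
p\colon c\to a,\qquad q\colon b\to c,\qquad u_x\colon x\to c,\qquad v_x\colon c\to\bar x,\\
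\alpha_{D,\lambda}\colon a\to\lambda,\qquad\beta_{D,\lambda}\colon\lambda\to b,
\end{gather*}
for each variable $x$, each clause $D$ and each literal $\lambda\in D$. Let $A_\Phi$ be the quotient of $kQ$ by the relations
\begin{gather*}
u_xv_x,\qquad p\,\alpha_{D,\lambda}\quad(D\text{ positive}),\qquad\beta_{D,\lambda}\,q\quad(D\text{ negative}),\\
\sum_{\lambda\in D}\alpha_{D,\lambda}\beta_{D,\lambda}\quad(\text{all }D).
\end{gather*}

Choose a literal $\lambda_D$ in each clause, and write $\alpha_D$ and $\beta_D$ for the two corresponding arrows. Call the paths in the first line of relations, and the paths $\alpha_D\beta_D$, \emph{forbidden}. A path is \emph{normal} if it has no forbidden subpath.

\begin{lemma}
\label{lem:basis}
For any choice of the $\lambda_D$, the normal paths form a basis of $A_\Phi$ and have length at most $6$. The global dimension of $A_\Phi$ is at most $3$.
\end{lemma}

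\begin{proof}
Take a length-lexicographic order in which the $\alpha_D$ are the largest arrows. The forbidden paths are then the leading terms of the relations. Their only overlaps are $p\alpha_D\beta_D$ for positive $D$ and $\alpha_D\beta_Dq$ for negative $D$.

The first overlap reduces in one way to $0$, and in the other to
\[
-\sum_{\lambda\neq\lambda_D}p\,\alpha_{D,\lambda}\beta_{D,\lambda},
\]
which also reduces to $0$. The second is similar. By the diamond lemma \cite{Be}, the relations are a Gr\"obner basis and the normal paths are a basis of $A_\Phi$.

A cycle at $c$ which does not revisit $c$ in between either begins with $p\alpha_{D,\lambda}$ for a positive $D$, or ends with $\beta_{D,\lambda}q$ for a negative $D$. So a normal path visits $c$ at most once. Paths avoiding $c$ have length at most $2$, and hence normal paths have length at most $6$.

For an algebra with a quadratic Gr\"obner basis, each simple module has a projective resolution whose $m$th term is indexed by paths of length $m$ in which every subpath of length $2$ is a leading term \cite{AG}. The list of overlaps shows that there are no such paths with $m=4$.
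\end{proof}

\begin{lemma}
\label{lem:orders}
The category $\md A_\Phi$ is highest weight for a total order if and only if
\begin{enumerate}[(a)]
\item $\max(a,b)<c$,
\item $c<\max(x,\bar x)$ for each variable $x$, and
\item each clause contains a literal smaller than $\max(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A_\Phi$, and suppose that $\md A$ is highest weight for the order. Take a defining relation, with source $s$ and target $t$. Its terms have distinct middle vertices; let $j$ be the smallest. If $j>\max(s,t)$, then in $A_j$ the relation becomes $\gamma\gamma'=0$, for arrows $\gamma\colon s\to j$ and $\gamma'\colon j\to t$ which are non-zero in $A_j$. This contradicts the injectivity in Corollary \ref{cor:dim}. So $j<\max(s,t)$ for every defining relation. This gives (b) and (c).

If $a>b$, then (c) provides a literal $x<a$ in a positive clause $D$. The relation $p\alpha_{D,x}$ gives $a<\max(c,x)$, and so $a<c$. If $b>a$, a negative clause gives $b<c$ in the same way. This proves (a).

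The converse is an instance of the criterion of Green and Schroll \cite{GS}, and we prove it by the path count of \cite[Cor.\ 6.1]{CW}. Assume (a)--(c), and choose each $\lambda_D$ smaller than $\max(a,b)$. The middle vertex of every forbidden path is then smaller than one of its ends.

Let $Q_{\leq j}$ be the full subquiver on the vertices $\leq j$. If $\gamma$ and $\gamma'$ are normal paths in $Q_{\leq j}$, ending and starting at $j$ respectively, then $\gamma\gamma'$ is normal. In particular $Q_{\leq j}$ has no non-trivial normal cycle at $j$, since all its powers would be normal. So $j$ is the largest vertex of $\gamma\gamma'$ and occurs in it only once. The triple $(j,\gamma,\gamma')$ is therefore determined by $\gamma\gamma'$.

The paths $\gamma$ span $A_je_j$, and the paths $\gamma'$ span $e_jA_j$. Hence the right side of \eqref{eq:dim} is at most $\dim A$, and Corollary \ref{cor:dim} applies.
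\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
For a given total order, both sides of \eqref{eq:dim} can be computed by Gaussian elimination. So the problem is in NP. The $j$th summand depends only on $j$ and the set of vertices below it. Minimising the right side over all orders is thus a shortest path problem on the $2^n$ sets of vertices. This gives the upper bound on the running time.

We claim that $\md A_\Phi$ is highest weight exactly when $\Phi$ is satisfiable. Given a satisfying assignment, any order with
\[
\text{true literals}<a<b<c<\text{false literals}
\]
satisfies (a)--(c) of Lemma \ref{lem:orders}. Conversely, suppose an order satisfies (a)--(c). The literals below $c$ include no complementary pair, and they meet every clause. Any assignment making them true satisfies $\Phi$.

By Lemma \ref{lem:basis} the dimension of $A_\Phi$ is polynomial in the size of $\Phi$. Its multiplication table is found in polynomial time by rewriting paths of bounded length, since each rewriting removes an arrow $\alpha_D$.

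Finally we use the standard reduction of 3-SAT to monotone formulas. For each of the $v$ variables $x$, introduce a new variable $x'$, replace $\bar x$ by $x'$ in every clause, and add the clauses $x\vee x'$ and $\bar x\vee\bar x'$. This preserves satisfiability, and the resulting algebra has $n=4v+3$. Both lower bounds follow.
\end{proof}

\section{Examples}
\label{sec:ex}

The first example revisits \cite[Examples 7.1--7.3]{CW}, treating both orderings at once. We use the fact that the polytope of a direct sum is the Minkowski sum of the polytopes of its summands.

\begin{example}
Let $Q$ have arrows $\alpha\colon1\to2$ and $\beta\colon2\to1$. With the relation $\beta\alpha$ we have $\det C=1$, and $\Pol(P)$ is the pentagon with vertices
\[
(0,0),\ (2,0),\ (3,1),\ (3,2),\ (2,2).
\]
The only path of two edges from $0$ to $[P]=(3,2)$ passes through $(2,2)$. So there is exactly one highest-weight ordering. The edges of the path are $2[\Delta_2]$ and $[\Delta_1]$.

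With the relations $\alpha\beta$ and $\beta\alpha$, the polytope is the hexagon with vertices
\[
(0,0),\ (1,0),\ (2,1),\ (2,2),\ (1,2),\ (0,1).
\]
The distance from $0$ to $[P]=(2,2)$ is $3$, so no ordering makes the category properly stratified.
\end{example}

The polytope also detects hereditary algebras.

\begin{example}
Let $A$ be a finite-dimensional algebra with $\det C=\pm1$. Then $A$ is hereditary if and only if the graph of $\Pol(P)$ is that of the $n$-cube.

If the graph is a cube, then $0$ and $[P]$ are antipodal by Proposition \ref{prop:paths}, and they are joined by $n!$ paths of $n$ edges. So every ordering is highest weight, and $A$ is hereditary by \cite[Thm 1]{DR}.

Conversely, let $A$ be hereditary. Each $N_v$ is projective and satisfies $\Hom(N_v,P/N_v)=0$, so it is isomorphic to a sum of copies of the $P_i$ with $i\in\sigma(v)$. It is therefore the sum of the images of all maps from these $P_i$ to $P$. Thus $\sigma$ is injective, and it embeds the graph in the cube of subsets of $\Lambda$. The paths of the $n!$ orderings cover all vertices and edges of this cube.
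\end{example}

The last example shows that one cannot find all highest-weight orderings by making local changes to a known one.

\begin{example}
Let $\Phi=(x\vee y)\wedge(\bar x\vee\bar y)$, so that $A_\Phi$ has seven simple modules. By Lemma \ref{lem:orders}, in a highest-weight ordering the set of literals below $c$ is either $\{x,\bar y\}$ or $\{\bar x,y\}$, and both cases occur. An adjacent transposition changes this set by at most one element. So no sequence of adjacent transpositions passes from one case to the other through highest-weight orderings.

This contradicts Theorem 1.1 in the arXiv version of \cite{Go}. Lemma 4.3 there asserts that, given two highest-weight orderings, one may exchange the lowest adjacent pair of the first which is reversed in the second. That lemma already fails for the commutative square with source $s$, sink $t$ and middle vertices $m,m'$. This algebra has dimension $9$. The right side of \eqref{eq:dim} equals $9$ for $s<m<t<m'$ and for $m'<s<t<m$, but it equals $10$ for $s<t<m<m'$.
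\end{example}

\end{document}
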